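\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[scale=.7]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
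\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[The current threshold for stored electron beams]{Global stability and the sharp current threshold for the Vlasov-Fokker-Planck equation of stored electron beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Vlasov-Fokker-Planck equation for an electron bunch in a storage ring, with a Lipschitz interaction potential which need not be even. Cesbron and Herda proved that its Haissinski steady state is locally stable at low current. Their proof requires a current at most proportional to the damping rate $\gamma$. We prove that the steady state is stable and attracts every non-negative integrable solution of the same mass, up to a current of order $\min\{1,\sqrt\gamma\}$. The relative entropy decays exponentially, at a rate of optimal order. We also show that this order of the threshold is sharp: for a fixed smooth potential, the steady state is nonlinearly unstable at a current of order $\sqrt\gamma$. The stability theorem also allows an arbitrarily large repulsive even part when the odd part is small. Its proof combines an entropic hypocoercivity estimate with an averaging of the odd part of the potential. The instability comes from a second order expansion of the dispersion relation.

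\medskip
\noindent\textsc{Keywords: } Vlasov-Fokker-Planck; Haissinski solutions; Hypocoercivity; Averaging; Instability.

\medskip
\noindent\textsc{Mathematics Subject Classification (2020): 35Q83; 35Q84; 35B35; 35B40.}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the largest current at which an electron bunch in a storage ring is guaranteed to relax to equilibrium. The bunch is described by a density $f(t,x,v)\ge0$ of mass $\cM$, where $x\in\RR$ and $v\in\RR$ measure the deviations in position and energy from a reference particle. It solves
\begin{equation}\label{eq:phys}
\pa_tf+v\pa_xf-(\alpha x+IK'\ast\rho)\pa_vf=2\nu\pa_v(vf+\theta\pa_vf),\qquad \rho=\int_\RR f\dd v .
\end{equation}
The positive parameters are the confinement strength $\alpha$, the radiation damping rate $\nu$, the temperature $\theta$ and the current $I$. The potential $K$ is Lipschitz continuous. In applications $K'$ is discontinuous and $K$ is not even, so that the usual free energy is not monotone. We refer to Cesbron and Herda \cite{CH} for the derivation of the model.

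Measure $t$, $x$, $v$ in units of $\alpha^{-1/2}$, $(\theta/\alpha)^{1/2}$, $\theta^{1/2}$, normalize the mass, and replace $K$ by $\frac{\cM}{\theta}K(\sqrt{\theta/\alpha}\,\cdot)$. Then $f$ is a probability density in $z=(x,v)$ and
\begin{equation}\label{eq:VFP}
\pa_tf+v\pa_xf+(F_f-x)\pa_vf=\gamma\pa_v(vf+\pa_vf),\qquad F_f=-IK'\ast\rho,\qquad f(0)=\fin,
\end{equation}
with $\gamma=2\nu/\sqrt\alpha$. We use this form from now on. In a storage ring the damping takes many periods of oscillation, so the regime of interest is $\gamma\ll1$.

The Cauchy problem is solved in \cite[Theorem 1.1 and Section 2.2]{CH}. If $K'\in L^\infty$, each probability density $\fin$ gives a unique mild solution in $\cC([0,\infty),L^1)$. It is a probability density, it belongs to every $W^{n,1}$ for $t>0$, and it depends continuously on $\fin$ in $L^1$. The linear equation with a prescribed bounded force is also well posed. Its flow preserves mass and sign, and is therefore a contraction of $L^1$.

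Let $G$ be the standard Gaussian density on $\RR$. The \emph{Haissinski solutions} \cite{Ha} are the stationary probability densities
\begin{equation}\label{eq:Hai}
f^\infty(x,v)=\rho^\infty(x)G(v),\qquad \rho^\infty\propto G\,e^{-IK\ast\rho^\infty}.
\end{equation}
Theorem 1.3 of \cite{CH} gives exponential convergence to $f^\infty$ in $L^2(1/f^\infty)$ when $K\in W^{1,\infty}$, the current is small, and $\fin$ is close to $f^\infty$ in that space. The proof uses the hypocoercivity method of \cite{DMS} and needs $I=O(\gamma)$ as $\gamma\to0$.

Two kinds of improvement are known. Gervais and Herda \cite{GH} prove local stability in any dimension, for general confinements and for singular potentials. Following \cite{ADLT}, they allow a large repulsive even part, while the odd part must be small enough to be absorbed by the dissipation. Global results are available when $K'$ is Lipschitz continuous and the interaction is weak. See Monmarch\'e \cite{Mo} for \eqref{eq:VFP}, and \cite{BGM,GLM,HKMP} for related equations. For smooth symmetric interactions with a convex energy, see \cite{CLRW}. An argument which compares the size of the odd part directly with the relaxation rate is limited to $I=O(\gamma)$, and we know of no stability result for general asymmetric potentials beyond that range.

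In the opposite direction, Oide \cite{Oi} discovered by formal and numerical arguments that the asymmetric distortion of the potential well can couple two radial modes with the same angular number. This produces a \emph{weak instability} at low current, see also \cite{CCO}. In the physics literature its growth rate is expected to be quadratic in the current. We are not aware of a proof of such an instability for \eqref{eq:VFP}.

\subsection*{Main results}

Let $K^{\rm e}$ and $K^{\rm o}$ be the even and odd parts of $K$, and set
\[
a=I\|K'\|_{L^\infty},\qquad b=I\|(K^{\rm o})'\|_{L^\infty}\le a .
\]
Let $a_-\ge0$ be the smallest constant such that
\begin{equation}\label{eq:aminus}
I\iint K(x-y)h(x)h(y)\dd x\dd y\ge-a_-\big\|(1+|x|)h\big\|_{L^1}^2
\end{equation}
for all $h$ with zero integral and finite first moment. The left-hand side is at most $a\|h\|_{L^1}\|xh\|_{L^1}$ in absolute value, so $a_-\le a$. Moreover $a_-=0$ if $K^{\rm e}$ is positive definite, or if $K^{\rm e}=-|x|$. We write $H(f|g)=\int f\log(f/g)$ for the relative entropy.

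\begin{theo}[Global stability]\label{theo:stab}
For every $A\ge1$ there are $c_*\in(0,1)$ and $C_*>0$, depending only on $A$, with the following property. Let $\gamma>0$ and $K'\in L^\infty(\RR)$, and assume that
\begin{equation}\label{eq:hyp}
a\le A,\qquad a_-\le c_*,\qquad b\le c_*,\qquad ab\le c_*\gamma .
\end{equation}
Then \eqref{eq:VFP} has exactly one stationary probability density $f^\infty$, and it is of the form \eqref{eq:Hai}. With $\lambda=c_*\min\{\gamma,\gamma^{-1}\}$, the following holds for every probability density $\fin$ and all $t\ge0$.
\begin{itemize}
\item[(i)] $H(f(t)|f^\infty)\le C_*e^{-\lambda t}H(\fin|f^\infty)$.
\item[(ii)] For every probability density $\gin$,
\[
\|f(t)-f^\infty\|_{L^1}\le C_*e^{-\lambda t}H(\gin|f^\infty)^{\frac12}+C_*\Big(1+\frac a\gamma\Big)\|\fin-\gin\|_{L^1}.
\]
In particular $f^\infty$ is Lyapunov stable in $L^1$, and $f(t)\to f^\infty$ in $L^1$.
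\item[(iii)] There are $C',N$, depending only on $A$ and $\gamma$, such that $X(t)=\|f(t)-f^\infty\|_{L^2(1/f^\infty)}$ satisfies
\[
X(t)\le C'(1+X(0))^Ne^{-\lambda t}X(0).
\]
\end{itemize}
\end{theo}

Taking $A=1$, we see that \eqref{eq:hyp} holds for any potential as soon as $a\le c_*\min\{1,\sqrt\gamma\}$. In the variables of \eqref{eq:phys} it is enough that
\[
I\cM\|K'\|_{L^\infty}\le c_*\sqrt{\alpha\theta}\,\min\big\{1,\ \nu^{1/2}\alpha^{-1/4}\big\},
\]
where $c_*$ is now an absolute constant. Thus (iii) gives \cite[Theorem 1.3]{CH} in a larger range of currents and without the closeness assumption. Statement (ii) covers slowly decaying data, an extension suggested in \cite{CH}, see also Remark~\ref{rem:moments}. If $K^{\rm e}$ is positive definite, then $a$ may be arbitrarily large and the condition is $b\le c(A)\min\{1,\gamma\}$. For Lipschitz potentials in \eqref{eq:VFP} this is a global counterpart of the local result of \cite{GH}. We do not treat the singular potentials, other confinements and higher dimensions of that paper.

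The proof, in Section~\ref{sec:stab}, adds two correctors to the relative free energy. The first one is a variant of the Wasserstein corrector which Lu \cite{Lu} introduced for the linear equation with a convex potential (see \cite{LL} for a version with forcing). We adapt it to non-convex and time-dependent potentials, and aim it at the Gibbs density of the instantaneous force, a device from the theory of mean-field Langevin dynamics \cite{NWS,Ch,CLRW}. The second corrector is responsible for the gain from $\gamma$ to $\sqrt\gamma$. The work done by the odd part of the potential changes sign after half a turn in phase space. It is therefore a time derivative, up to errors of size $ab$ and $b\gamma$.

Our second result shows that an error of size $I^2$ does occur.

\begin{theo}[Instability]\label{theo:inst}
There are $\kappa>1$, $\delta\in(0,1)$ and $c^*\in(0,1)$ such that the following holds for
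\begin{equation}\label{eq:Kstar}
K(x)=\sin(\kappa x)+\delta\sin x .
\end{equation}
If $0<I\le c^*$ and $0<\gamma\le c^*I^2$, then every Haissinski solution $f^\infty$ is unstable. More precisely, the linearized equation has an eigenvalue with real part at least $c^*I^2$. Furthermore there are $\epsilon_0>0$ and a bounded real function $g_0$ with $\int g_0f^\infty=0$ such that, for all small $\epsilon>0$, the solution with $\fin=(1+\epsilon g_0)f^\infty$ satisfies
\[
\sup_{t\ge0}\|f(t)-f^\infty\|_{L^1}\ge\epsilon_0 .
\]
\end{theo}

This is proved in Section~\ref{sec:inst}, and the mechanism is the one proposed by Oide. We compute the operator which governs the eigenvalues at order $I^2$ near a harmonic of the oscillation frequency. We then choose $\kappa$ and $\delta$ so that its skew-adjoint part dominates.

Call \eqref{eq:VFP} \emph{globally stable} if it has a stationary probability density which is Lyapunov stable in $L^1$ and attracts all probability densities in $L^1$. Let $I_c(\gamma)$ be the supremum of the numbers $I_0$ such that \eqref{eq:VFP} is globally stable whenever $I\le I_0$ and $\|K\|_{W^{1,\infty}}\le1$.

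\begin{cor}[Sharp threshold]\label{cor:thr}
There are absolute constants $c,C>0$ such that, for all $\gamma>0$,
\[
c\min\{1,\sqrt\gamma\}\le I_c(\gamma)\le C\min\{1,\sqrt\gamma\}.
\]
\end{cor}

The corollary concerns the worst potential of a given size. A particular potential, such as the free space wakefield discussed in \cite{CH}, may remain stable at higher currents. We do not optimize the constants, and we do not describe the dynamics after the loss of stability.

\subsection*{Outline}

Section~\ref{sec:stab} constructs the two correctors and proves Theorem~\ref{theo:stab}. Section~\ref{sec:inst} analyzes the dispersion relation and proves Theorem~\ref{theo:inst} and Corollary~\ref{cor:thr}. Both sections use the harmonic flow and its generator,
\[
z_t=(x_t,v_t)=(x\cos t+v\sin t,\ v\cos t-x\sin t),\qquad R=v\pa_x-x\pa_v .
\]
Note that $z_\pi=-z$.

\section{Global stability}\label{sec:stab}

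In this section we absorb $I$ into $K$, so that $I=1$, and we assume $a\le A$. The constants $C$, and those implied by $\lesssim$, depend only on $A$ unless stated otherwise. In particular they do not depend on $\gamma$ or on $c_*$, which is chosen small at the end. We write $\|\cdot\|_p$ for the norm of $L^p$ and $\la z\ra=(1+|z|^2)^{1/2}$.

\subsection{Steady states and regular solutions}

For a probability density $\rho$ on $\RR$, let $\hat\rho$ be the probability density with $-(\log\hat\rho)'=x+K'\ast\rho$.

\begin{lem}\label{lem:steady}
There is a Haissinski solution $f^\infty$. It belongs to the Schwartz class $\cS$, and $\int e^{|z|^2/4}f^\infty\dd z\lesssim1$.
\end{lem}
\begin{proof}
Since $|K'\ast\rho|\le A$, we have $\hat\rho+|\hat\rho'|\lesssim e^{-x^2/3}$. Hence $\rho\mapsto\hat\rho$ is a continuous self-map of the closed convex set of probability densities in $L^1$, with relatively compact range. Schauder's theorem gives a fixed point $\rho^\infty$. Its derivatives are estimated by induction, using $\|\pa_x^n(K'\ast\rho^\infty)\|_\infty\le A\|\pa_x^n\rho^\infty\|_1$.
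\end{proof}

We fix one such $f^\infty$. To reach data without moments, we study the equation with an additional force $E(t,x)$,
\begin{equation}\label{eq:forced}
\pa_tf+Rf+(F_f+E)\pa_vf=\gamma\pa_vJ,\qquad J=\pa_vf+vf,\qquad |E|\le\bar e\le2a,
\end{equation}
where $\bar e$ is a constant. A family of probability densities is called \emph{regular} if it belongs to $\cC^1([0,\infty),\cS)$ and is positive almost everywhere for each $t>0$.

\begin{lem}\label{lem:reg}
Let $\fin,\gin\in\cS$ be probability densities and let $f$ solve \eqref{eq:VFP}. Let $g$ solve the linear equation with the force $F_f$ and $g(0)=\gin$. Then $g$ is a regular solution of \eqref{eq:forced} with $\bar e=a\|\fin-\gin\|_1$, and $\|f(t)-g(t)\|_1\le\|\fin-\gin\|_1$.
\end{lem}
\begin{proof}
The last inequality is the contraction property of the linear flow, and it gives the bound on $E=F_f-F_g$.

For the regularity we work on a bounded time interval and let constants depend on all parameters. Put $\|g\|_{n,p}=\sum_{|\iota|\le n}\|\la z\ra^p\pa^\iota g\|_1$. The semigroup $S_t$ of the equation without interaction is a linear change of variables followed by a Gaussian convolution \cite[Section 2.1]{CH}. From this formula,
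\begin{equation}\label{eq:smoothing}
\|S_tg\|_{n,p}+\sqrt t\,\|S_t\pa_vg\|_{n,p}\lesssim\|g\|_{n,p}.
\end{equation}
We also have $\|F_fg\|_{0,p}\le a\|g\|_{0,p}$ and, for $n\ge1$,
\[
\|F_fg\|_{n,p}\lesssim\|g\|_{n,p}+\|f\|_{n,p}\|g\|_{0,p}+\|f\|_{n-1,p}\|g\|_{n-1,p}.
\]
This is linear in the norms of highest order. By induction on $n$, Duhamel's formula and the singular Gr\"onwall lemma propagate all these norms, first for $f$ and then for $g$. The equation gives the regularity in time. Finally, the force is bounded, so Girsanov's theorem shows that $g(t)\dd z$ is equivalent to $S_t\gin\dd z$, which has a positive density.
\end{proof}

Below, differential inequalities are meant in integrated form between positive times. The entropy of a regular solution is continuous up to $t=0$.

\subsection{The relative free energy}

Let $f$ be regular and $h=f-f^\infty$. Where $\rho>0$, define $u$ and $\Theta>0$ by
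\[
j=\int vf\dd v=\rho u,\qquad \int v^2f\dd v=\rho(u^2+\Theta).
\]
We set
\[
H=H(f|f^\infty)=H_x+H_v,\quad H_x=H(\rho|\rho^\infty),\quad H_v=H(f|\rho G),\quad \cD=\int\frac{J^2}{f}\dd z .
\]
Let $\ell(s)=s-1-\log s$. Among densities with given mean and variance, the Gaussian has the least entropy relative to $G$. Together with the Gaussian logarithmic Sobolev inequality in $v$, this gives
\begin{equation}\label{eq:micro}
\|j\|_1^2\le\int\rho\,\big(u^2+\ell(\Theta)\big)\dd x\le2H_v\le\cD .
\end{equation}
We use Pinsker's inequality and its weighted versions \cite[Theorem 2.1]{BV}. The latter state that, for probability densities $f,g$ and a weight $\phi\ge0$, the norm $\|\phi(f-g)\|_1$ is bounded by each of
\[
\sqrt2\Big(1+\log\int e^{\phi^2}g\Big)^{\frac12}H(f|g)^{\frac12},\qquad
\Big(\frac32+\log\int e^{2\phi}g\Big)\Big(H(f|g)^{\frac12}+\frac12H(f|g)\Big).
\]
By Lemma~\ref{lem:steady}, with $\Lambda=1+\sqrt H$,
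\begin{equation}\label{eq:pinsker}
\|h\|_1\le\min\{2,\sqrt{2H}\},\qquad\|\la z\ra h\|_1\lesssim\sqrt H,\qquad\|\la z\ra^2h\|_1\lesssim\Lambda\sqrt H .
\end{equation}
The same bounds hold for $\tilde\rho=\rho-\rho^\infty$ with $H_x$ in place of $H$. Define
\[
\cE=\frac12\iint K^{\rm e}(x-y)\tilde\rho(x)\tilde\rho(y)\dd x\dd y,\qquad
Q=\iint(K^{\rm o})'(x-y)j(x)\tilde\rho(y)\dd x\dd y .
\]

\begin{lem}\label{lem:free}
Regular solutions of \eqref{eq:forced} satisfy
\begin{equation}\label{eq:free}
\ddt(H+\cE)=-\gamma\cD-Q+\int Ej\dd x .
\end{equation}
If $a_-$ is small enough in terms of $A$, then
\begin{equation}\label{eq:sandwich}
-\tfrac14H_x\le\cE\le CH_x,\qquad \tfrac12H_x\le H(\rho|\hat\rho)\le CH_x .
\end{equation}
\end{lem}
\begin{proof}
The density $f^\infty$ is stationary for the force $F_{f^\infty}$, and $J=f\pa_v\log(f/f^\infty)$. The usual entropy computation therefore gives
\[
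\ddt H=-\gamma\cD+\int(E-K'\ast\tilde\rho)\,j\dd x .
\]
From $\pa_t\rho+\pa_xj=0$ we get $\ddt\cE=\int((K^{\rm e})'\ast\tilde\rho)\,j\dd x$, and \eqref{eq:free} follows.

By \eqref{eq:aminus} and \eqref{eq:pinsker}, $-Ca_-H_x\le\cE\le CH_x$. Since $\log(\rho^\infty/\hat\rho)$ equals $K\ast\tilde\rho$ up to a constant,
\[
H(\rho|\hat\rho)=H_x+2\cE+H(\rho^\infty|\hat\rho).
\]
The last term is non-negative. It is also $\lesssim H_x$, because
\[
H(\rho^\infty|\hat\rho)+H(\hat\rho|\rho^\infty)=\int(\rho^\infty-\hat\rho)\,K\ast\tilde\rho\dd x\le A\|\tilde\rho\|_1\|x(\hat\rho-\rho^\infty)\|_1\lesssim H_x^{\frac12}H(\hat\rho|\rho^\infty)^{\frac12}.\qedhere
\]
\end{proof}

\subsection{The transport corrector}

In this subsection $W(t,x)$ is any potential which is $\cC^1$ in time with values in $\cC^\infty(\RR)$ and satisfies $|\pa_xW|\le A$. We let $V=x^2/2+W$, and $\hat\rho$ is the probability density proportional to $e^{-V}$. The main example is $W=K\ast\rho$. Primes denote derivatives in $x$. Let $Y(t,\cdot)$ be the increasing map which sends $\hat\rho$ to $G$, and let $q=Y'$. Then
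\begin{equation}\label{eq:MA}
\hat\rho=G(Y)q,\qquad V'=qY-q'/q .
\end{equation}

\begin{lem}\label{lem:Y}
One has $|Y-V'|+|\log q|+|q'|\lesssim1$ and $|\pa_tY|+|\pa_tq|\lesssim\|\pa_tW\|_\infty$.
\end{lem}
\begin{proof}
The ratio $\hat\rho/G(\cdot+A)$ is non-decreasing and $\hat\rho/G(\cdot-A)$ is non-increasing. Comparing distribution functions gives $|Y-x|\le A$, hence $|Y-V'|\le2A$.

Consider the Mills ratio $M(y)=G(y)^{-1}\int_y^\infty G=\int_0^\infty e^{-ys-s^2/2}\dd s$. It is decreasing, and $M+|M'|/M\lesssim(1+|y|)^{-1}$ for $y\ge-A$. We have
\[
\frac{M(Y)}{q}=\frac1{\hat\rho(x)}\int_x^\infty\hat\rho=\int_0^\infty e^{-xs-s^2/2-W(x+s)+W(x)}\dd s .
\]
Thus both $M(Y)/q$ and $M(Y)$ lie between $M(x+A)$ and $M(x-A)$. This gives $|\log q|\lesssim(1+|x|)^{-1}$ for $x\ge0$, and for $x\le0$ by reflection. It follows that $q'/q=(q-1)Y+(Y-V')$ is bounded.

Finally $|\pa_t\log\hat\rho|\le2\|\pa_tW\|_\infty$. Differentiating the identity between the smaller tails of $\hat\rho$ and $G$ gives $|\pa_tY|\le2\|\pa_tW\|_\infty M(|Y|)$. We conclude with $\pa_t\log q=\pa_t\log\hat\rho+Y\pa_tY$.
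\end{proof}

\begin{prop}[Hypocoercivity]\label{prop:C}
Let $f$ be a regular solution of $\pa_tf+Rf+(E-W')\pa_vf=\gamma\pa_vJ$, with $|E|\le\bar e$ and $|\pa_tW|\le A\|j(t)\|_1$. Let $\hat H=H(\rho|\hat\rho)$. There is a function $\cC(t)$ such that
\[
|\cC|\lesssim(H_v\hat H)^{\frac12},\qquad \ddt\cC\le-\frac12\hat H+C(1+\gamma^2)\cD+C\bar e^2 .
\]
\end{prop}
\begin{proof}
\emph{Step 1: Definition.} Let $T(t,\cdot)$ be the increasing map which sends $\rho$ to $G$. For $t>0$ the distribution function of $\rho$ takes values in $(0,1)$. So $T$ is $\cC^1$, with $G(T)T'=\rho$ and $G(T)\pa_tT=-j$. Put $\eta=Y-T$. The increasing map $T\circ Y^{-1}$ sends $Y_\#\rho$ to $G$. Talagrand's inequality $W_2^2(\cdot,G)\le2H(\cdot|G)$ for the quadratic Wasserstein distance \cite{Ta} therefore gives
\begin{equation}\label{eq:T2}
\int\rho\,\eta^2\dd x\le2\hat H .
\end{equation}
Let $r\ge1$ be chosen below in terms of $A$. Let $\beta$ be a smooth odd function with $\beta(s)=s$ for $|s|\le r$, $|\beta|\le2r$, and derivative $0\le\dot\beta\le1$. We define
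\[
\xi=\frac{\beta(\eta)}{q}+\eta-\beta(\eta),\qquad\cC=\int j\,\xi\dd x .
\]
When $W=0$ this is the corrector of \cite{Lu}. Since $|\xi|\lesssim|\eta|$, the bound on $|\cC|$ follows from \eqref{eq:micro} and \eqref{eq:T2}.

The momentum equation is $\pa_tj+\pa_x(\rho u^2+\rho\Theta)=(E-V')\rho-\gamma j$. For $\chi\in\cC_c^\infty(\RR)$ it yields
\begin{multline}\label{eq:dC}
\ddt\int\chi j\xi\dd x=\int\chi\rho\,\Big[u(\pa_t+u\pa_x)\xi+\Theta\xi'-V'\xi+E\xi-\gamma u\xi\Big]\dd x\\+\int\chi'\rho(u^2+\Theta)\xi\dd x,
\end{multline}
where the integrals are over $\{\rho>0\}$.

\emph{Step 2: Pointwise bounds.} Since $(\pa_t+u\pa_x)T=0$ and $\beta$ is bounded, Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:conv}
|(\pa_t+u\pa_x)\xi|\lesssim r\,(|u|+\|j\|_1).
\end{equation}
Let $\tau=T'/q>0$ and $\omega=\dot\beta(\eta)+q(1-\dot\beta(\eta))$. Then $\xi'=\omega(1-\tau)-\beta(\eta)q'/q^2$. By \eqref{eq:MA},
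\[
\Theta\xi'-V'\xi=\Theta\omega(1-\tau)-\eta Y-(\Theta-1)\beta(\eta)\frac{q'}{q^2}+(\eta-\beta(\eta))(Y-V').
\]
From $\rho/\hat\rho=\tau G(T)/G(Y)$ we get $-\eta Y=\log\tau-\log(\rho/\hat\rho)-\eta^2/2$. Moreover $\Theta\omega(1-\tau)+\log\tau\le\ell(\Theta\omega)$, because $\ell(\Theta\omega\tau)\ge0$. Hence
\[
\Theta\xi'-V'\xi\le-\log\frac\rho{\hat\rho}-\frac{\eta^2}2+\ell(\Theta\omega)+C|\Theta-1||\beta(\eta)|+C|\eta|\mathbf 1_{|\eta|>r},
\]
with $C$ independent of $r$. Now $\omega=1$ when $|\eta|\le r$, and $\omega$ always lies between $1$ and $q$. As $\Theta\le2+2\ell(\Theta)$, we get $\ell(\Theta\omega)\le C\ell(\Theta)+C\mathbf 1_{|\eta|>r}$. We fix $r$ so large that the two terms containing $\mathbf 1_{|\eta|>r}$ add up to at most $\eta^2/4$.

Next, $|\Theta-1|\lesssim\ell(\Theta)^{1/2}+\ell(\Theta)$ and $|\beta(\eta)|\le\min\{|\eta|,2r\}$. So the term with $|\Theta-1|$ is at most $\eta^2/4+C\ell(\Theta)$. We have proved
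\begin{equation}\label{eq:pointwise}
\Theta\xi'-V'\xi\le-\log(\rho/\hat\rho)+C\ell(\Theta).
\end{equation}

\emph{Step 3: Conclusion.} Insert \eqref{eq:conv} and \eqref{eq:pointwise} in \eqref{eq:dC}, integrate in time, and let $0\le\chi\uparrow1$ with $\|\chi'\|_\infty\to0$. The last term of \eqref{eq:dC} disappears, since it is at most $C\|\chi'\|_\infty(\hat H\int v^4f)^{1/2}$. The other terms converge by dominated convergence. Using \eqref{eq:micro} and \eqref{eq:T2} we find
\[
\ddt\cC\le-\hat H+C\cD+C(\bar e+\gamma\sqrt\cD)\hat H^{\frac12},
\]
and Young's inequality ends the proof.
\end{proof}

\subsection{Averaging of the odd part}

The term $Q$ in \eqref{eq:free} has size $b$, which may be much larger than $\gamma$. The next proposition removes it, without any derivative of $K'$.

\begin{prop}[Averaging]\label{prop:N}
Let $f$ be a regular solution of \eqref{eq:forced}. There is a function $\cN(t)$ such that $|\cN|\lesssim bH$ and
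\[
\Big|\ddt\cN-Q\Big|\lesssim b\,\big(a\sqrt H+\gamma\Lambda\sqrt\cD+\Lambda\bar e\big)\big(\sqrt\cD+\sqrt H\big).
\]
\end{prop}
\begin{proof}
Write $k=(K^{\rm o})'$, which is even, and let $z'=(y,w)$ be a second point of phase space. Since $j=\int vh\dd v$, symmetrization gives
\[
Q=\iint\phi(z,z')h(z)h(z')\dd z\dd z',\qquad\phi(z,z')=\tfrac12k(x-y)(v+w).
\]
The key fact is that $\phi(-z,-z')=-\phi(z,z')$. Define
\[
\Phi(z,z')=-\frac12\int_0^\pi\phi(z_s,z'_s)\dd s,\qquad\cN=\iint\Phi(z,z')h(z)h(z')\dd z\dd z' .
\]
Then $\Phi$ is symmetric, $|\Phi|\lesssim b(|z|+|z'|)$, and
\[
(R_z+R_{z'})\Phi=\phi,\qquad(\pa_v+\pa_w)\Phi=\Phi_1:=-\frac12\int_0^\pi k(x_s-y_s)\cos s\dd s .
\]
In particular $|\Phi_1|\le b$. The bound on $\cN$ follows from \eqref{eq:pinsker}.

The perturbation solves
\[
\pa_th+Rh+\pa_vS=0,\qquad S=F_{f^\infty}h+(E-K'\ast\tilde\rho)f-\gamma J .
\]
We integrate by parts in $z$, write $\pa_v\Phi=\Phi_1-\pa_w\Phi$, and integrate by parts in $w$. The result is
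\begin{equation}\label{eq:dN}
\ddt\cN=Q+2\iint\Phi_1\,S(z)h(z')\dd z\dd z'+2\iint\Phi\,S(z)\,\pa_wh(z')\dd z\dd z' .
\end{equation}
This computation is legitimate for a mollification of $k$, with $h$ and $S$ unchanged. Identity \eqref{eq:dN} then passes to $k$ by dominated convergence.

By \eqref{eq:pinsker} we have $\Lambda\|h\|_1\lesssim\sqrt H$ and $\|\la z\ra^2f\|_1\lesssim\Lambda^2$. The Cauchy-Schwarz inequality gives $\|J\|_1\le\sqrt\cD$ and $\|\la z\ra J\|_1\lesssim\Lambda\sqrt\cD$. Since $\pa_vh=J-vh$, we obtain
\begin{align*}
\Lambda\|S\|_1+\|\la z\ra S\|_1&\lesssim a\sqrt H+\gamma\Lambda\sqrt\cD+\Lambda\bar e,\\
\|\pa_vh\|_1+\Lambda^{-1}\|\la z\ra\pa_vh\|_1&\lesssim\sqrt\cD+\sqrt H .
\end{align*}
These bounds control the two integrals in \eqref{eq:dN} as claimed.
\end{proof}

\subsection{Decay of the entropy}

The error in Proposition~\ref{prop:N} can be absorbed only when $H\ll b^{-2}$. On the other hand, $Q$ needs no correction when $H\gg b^2/\gamma^2$. These two ranges overlap precisely when $b^2\ll\gamma$.

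\begin{prop}\label{prop:decay}
Assume \eqref{eq:hyp} with $c_*$ small enough in terms of $A$. There is $\lambda_1\gtrsim\min\{\gamma,\gamma^{-1}\}$ such that regular solutions of \eqref{eq:forced} satisfy
\begin{equation}\label{eq:ISS}
H(t)\lesssim e^{-\lambda_1t}H(0)+(1+\gamma^{-2})\bar e^2 .
\end{equation}
\end{prop}
\begin{proof}
Proposition~\ref{prop:C} applies with $W=K\ast\rho$, since $\pa_tW=-K'\ast j$. Let $\eps=\eps_0\gamma/(1+\gamma^2)$ and $\cF=H+\cE+\eps\cC$. We fix $\eps_0$ small in terms of $A$. Then \eqref{eq:micro}, Lemma~\ref{lem:free} and Proposition~\ref{prop:C} give
\begin{equation}\label{eq:F}
\frac12H\le\cF\le CH,\qquad\ddt\cF\le-\frac\gamma2\cD-\frac\eps4H-Q+\frac{C\bar e^2}\gamma .
\end{equation}
We take for $\lambda_1$ a small multiple of $\eps$, with a factor depending only on $A$. Note that $|Q|\le b\sqrt\cD\,\|h\|_1$.

If $\gamma\ge1$, then $|Q|\le\frac\gamma2\cD+\frac{b^2}\gamma H\le\frac\gamma2\cD+\frac\eps8H$ for small $c_*$, and Gr\"onwall's lemma gives \eqref{eq:ISS}. From now on $\gamma<1$, so $\eps$ is comparable to $\gamma$.

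\emph{Step 1: Large entropy.} From $|Q|\le2b\sqrt\cD\le\frac\gamma2\cD+2b^2/\gamma$ and \eqref{eq:F},
\begin{equation}\label{eq:crude}
H(t)\lesssim e^{-\lambda_1t}H(0)+\frac{b^2+\bar e^2}{\gamma^2}\qquad\text{for all }t\ge0 .
\end{equation}
Let $t_*$ be the first time $t\ge0$ at which $b^2e^{-\lambda_1t}H(0)\le c_*^2$. By \eqref{eq:hyp} we have $b^2\le c_*\gamma$ and $b\bar e\le2c_*\gamma$. If $t_*>0$, then for $t\le t_*$
\[
b^2\gamma^{-2}\le c_*^2b^{-2}\le e^{-\lambda_1t}H(0).
\]
So \eqref{eq:ISS} holds on $[0,t_*]$. For $t\ge t_*$, inequality \eqref{eq:crude} gives $b^2H(t)\lesssim c_*^2$, and hence $b\Lambda\lesssim c_*$.

\emph{Step 2: Moderate entropy.} For $t\ge t_*$, Proposition~\ref{prop:N} and $ab\le c_*\gamma$ yield
\[
|\cN|\lesssim c_*H,\qquad\Big|\ddt\cN-Q\Big|\lesssim c_*\gamma(\cD+H)+\frac{\bar e^2}\gamma .
\]
If $c_*$ is small, $\cF+\cN$ is therefore comparable to $H$, and
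\[
\ddt(\cF+\cN)\le-\frac\eps8H+\frac{C\bar e^2}{\gamma}.
\]
Thus $H(t)\lesssim e^{-\lambda_1(t-t_*)}H(t_*)+\bar e^2/\gamma^2$. We conclude by using \eqref{eq:ISS} at time $t_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:stab}}

We decrease $c_*$ so that $\lambda\le\lambda_1/4$. By truncation and mollification, a probability density is the $L^1$ limit of probability densities in $\cS$. If its relative entropy is finite, the relative entropies can be made to converge too. The solution depends continuously on $\fin$ in $L^1$, and the entropy is lower semicontinuous. So it suffices to prove (i) and the inequality in (ii) for data in $\cS$.

Statement (i) is then Proposition~\ref{prop:decay} with $E=0$. For (ii), apply that proposition to the function $g$ of Lemma~\ref{lem:reg}, and use
\[
\|f(t)-f^\infty\|_1\le\|\fin-\gin\|_1+\sqrt{2H(g(t)|f^\infty)} .
\]
The choice $\gin=f^\infty$ gives Lyapunov stability. Letting $t\to\infty$, and then $\gin\to\fin$ among densities of finite entropy, gives the convergence of every solution. In particular there is no other stationary probability density.

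It remains to prove (iii), where we may assume $X(0)<\infty$. Constants may now depend on $\gamma$. Let $\|\cdot\|$ be the norm of $L^2(f^\infty)$, and set
\begin{equation}\label{eq:A}
\cT=R+F_{f^\infty}\pa_v,\qquad L=\pa_v^2-v\pa_v,\qquad\cA=\cT-\gamma L .
\end{equation}
The function $g=h/f^\infty$ has mean zero, satisfies $\|g\|=X$, and solves
\[
\pa_tg+\cA g=(v-\pa_v)\big(F_h(1+g)\big),\qquad F_h=-K'\ast\tilde\rho .
\]
Consider first the linear equation with the frozen force $F_{f^\infty}$. There $\ddt H=-\gamma\cD$, and Proposition~\ref{prop:C} applies with $W=K\ast\rho^\infty$ and $\hat H=H_x$. As in \eqref{eq:F} we get $H(t)\lesssim e^{-\lambda_1t}H(0)$. Apply this to $(1+s\phi)f^\infty$, with $\phi\in\cC^\infty_c$ of mean zero, and let $s\to0$. By density,
\begin{equation}\label{eq:linL2}
\|e^{-t\cA}\phi\|^2\lesssim e^{-\lambda_1t}\|\phi\|^2\qquad\text{whenever }\textstyle\int\phi f^\infty=0 .
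\end{equation}
Let $\mu(t)=\|F_h(t)\|_\infty^2/(2\gamma)$. The entropy decay and Pinsker's inequality give $\mu(t)\lesssim H(0)e^{-\lambda_1t}$, and Jensen's inequality gives $H(0)\le\log(1+X(0)^2)$. The standard energy estimate, in which the source is absorbed by the dissipation in $v$, yields
\[
\ddt X^2\le\mu\,(1+X^2),\qquad\|g(t)-e^{-(t-s)\cA}g(s)\|^2\le\int_s^t\mu\,(1+X^2).
\]
The first inequality gives $1+X(t)^2\le(1+X(0)^2)^N$ for some $N\ge1$, hence $X(t)^2\le N(1+X(0)^2)^NX(0)^2$. The second one with $s=t/2$, together with \eqref{eq:linL2}, then gives
\[
X(t)^2\lesssim e^{-\lambda_1t/2}(1+X(0)^2)^NX(0)^2 .
\]
This proves (iii).\qed

\begin{rema}[Slowly decaying data]\label{rem:moments}
If $\int|z|^p\fin\dd z<\infty$ for some $p>0$, the convergence in $L^1$ is exponential. Indeed $f(1)\in W^{2,1}(\RR^2)$ is bounded, and it has a moment of order $p$ by the proof of Lemma~\ref{lem:reg}. Its normalized restriction to $\{|z|\le n\}$ has entropy $O(n^2)$ and lies at distance $O(n^{-p})$ from it. Applying (ii) from time $1$ and optimizing in $n$ gives the rate $\lambda p/(1+p)$.
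\end{rema}

\begin{rema}[Optimality of the rate]
For any $K$, the density $f^\infty(x-y(t),v-\dot y(t))$ solves \eqref{eq:VFP} when $\ddot y+\gamma\dot y+y=0$. By \eqref{eq:pinsker} its relative entropy is $\gtrsim y^2+\dot y^2$. So the order $\min\{\gamma,\gamma^{-1}\}$ of $\lambda$ cannot be improved for any potential.
\end{rema}

\section{Instability above the threshold}\label{sec:inst}

\subsection{The dispersion relation}

Let $K$ be given by \eqref{eq:Kstar}, with $\kappa>1$ and $\delta\in(0,1)$ to be chosen. For $j\in\{1,\kappa\}$ we write $\sn_j=\sin jx$ and $\cs_j=\cos jx$, and we put $\delta_1=\delta$, $\delta_\kappa=1$. Let $\cV_{\rm o}$ and $\cV_{\rm e}$ be the complex spans of the $\sn_j$ and of the $\cs_j$, and $\cV=\cV_{\rm o}\oplus\cV_{\rm e}$.

Let $f^\infty$ be any Haissinski solution. We denote by $\la\cdot,\cdot\ra_\infty$ and $\la\cdot,\cdot\ra$ the Hermitian products of $L^2(f^\infty)$ and $L^2(G(x)G(v))$. They are linear in the first argument, and $\|\cdot\|$ is now the norm of the second space. Let $\cP$ be the space of smooth functions all of whose derivatives grow at most polynomially. We use the operators \eqref{eq:A}. In $L^2(f^\infty)$, $\cT$ is skew-symmetric, $L$ is symmetric, and $e^{-t\cA}$ is a Markov contraction semigroup. The domains of $\cA$ and $\cA^*$ contain $\cP$.

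With $f=(1+g)f^\infty$, the linearization of \eqref{eq:VFP} is
\begin{equation}\label{eq:lin}
\pa_tg+\cA g=-\cT\psi_g,\qquad
\psi_g=IK\ast\!\int gf^\infty\dd v=I\sum_j\delta_j\big(\la g,\cs_j\ra_\infty\sn_j-\la g,\sn_j\ra_\infty\cs_j\big).
\end{equation}
From now on $\lambda$ is a spectral parameter. For $\re\lambda>0$ and $\psi\in\cV$, define
\begin{equation}\label{eq:g}
g=-(\lambda+\cA)^{-1}\cT\psi=\lambda(\lambda+\cA)^{-1}\psi-\psi,\qquad\cK(\lambda)\psi=\psi_g .
\end{equation}
The second expression for $g$ uses $L\psi=0$. It shows that $g$ is bounded and that $\int gf^\infty=0$. The map $\cK(\lambda)$ is an endomorphism of $\cV$, holomorphic in $\lambda$. If
\begin{equation}\label{eq:disp}
\det(\Id-\cK(\lambda))=0,
\end{equation}
then a non-zero fixed point $\psi$ of $\cK(\lambda)$ gives a non-zero solution $e^{\lambda t}g$ of \eqref{eq:lin}. We shall use \eqref{eq:g} in the weak form
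\begin{equation}\label{eq:weak}
\la g,(\bar\lambda-\cT-\gamma L)\phi\ra_\infty=\la\psi,\cT\phi\ra_\infty,\qquad\phi\in\cP .
\end{equation}

\subsection{The low current limit}

In this subsection $\kappa$, $\delta$ and an even integer $m\ge2$ are fixed, and $I\to0$. The potential $U=IK\ast\rho^\infty$ belongs to $\cV$ and is $O(I)$. Substituting in \eqref{eq:Hai} twice, we get
\begin{equation}\label{eq:U}
\rho^\infty/G=1-IU_1+O(I^2)\ \text{ uniformly},\qquad U=IU_1+I^2U_2+O(I^3)\ \text{ in }\cV,
\end{equation}
where
\[
U_1=K\ast G=\sum_j\delta_je^{-j^2/2}\sn_j,\qquad U_2=-K\ast(GU_1)=\sum_j\delta_j\la U_1,\sn_j\ra\cs_j .
\]
For a function $\Psi(z)$ let $X_\Psi=\pa_v\Psi\,\pa_x-\pa_x\Psi\,\pa_v$. The Jacobi identity reads $[X_\Psi,X_{\Psi'}]=X_{X_\Psi\Psi'}$. We have $R=X_{|z|^2/2}$ and
\[
\cT=R+IP_1+I^2P_2+O(I^3)\pa_v,\qquad P_n=X_{U_n}.
\]
Parity refers to $z\mapsto-z$. Let $\Pi\phi=\frac1{2\pi}\int_{-\pi}^\pi e^{-imt}\phi(z_t)\dd t$ be the orthogonal projection on $\ker(R-im)$. It annihilates odd functions, because $m$ is even. On odd functions $R-im$ is invertible, and we set
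\begin{equation}\label{eq:Z}
(R-im)^{-1}\phi=-\frac12\int_0^\pi e^{-imt}\phi(z_t)\dd t,\qquad Z=(R-im)^{-1}R .
\end{equation}
The operator $Z$ multiplies the odd harmonic $n$ by $n/(n-m)$. It is therefore self-adjoint, with norm at most $m+1$.

We remove the first order distortion by a step of Hamiltonian normal form. Let
\[
\Gamma=\frac12\int_0^\pi U_1(x_t)\dd t,\qquad D=X_\Gamma .
\]
Since $U_1$ is odd, $R\Gamma=-U_1$, and $D$ exchanges even and odd functions. Moreover $D$ is divergence free and $D(|z|^2/2)=U_1$. Hence, with the adjoint taken for $\la\cdot,\cdot\ra$,
\begin{equation}\label{eq:D}
[R,D]=-P_1,\qquad D^*=U_1-D .
\end{equation}
Let $\bar\Psi(r)$ be the mean of $\Psi=U_2+\frac12P_1\Gamma$ on the circle $|z|=r$, and let $\Omega(z)=\bar\Psi'(|z|)/|z|$. This function is real and radial, and $|\Omega|\le\|\nabla^2\Psi\|_{L^\infty}$.

\begin{lem}\label{lem:nf}
Let $\phi\in\cP\cap\Ran\Pi$ and $\phi_I=\phi+ID\phi$. Then $\cT\phi_I=im\phi_I+I^2\phi_2+O(I^3)$ for the norm $\|\cdot\|$, where $\Pi\phi_2=im\Omega\phi$.
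\end{lem}
\begin{proof}
The terms of order $I$ cancel by \eqref{eq:D}, and $\phi_2=(P_1D+P_2)\phi$. By \eqref{eq:D} again, $P_1D+DP_1=-[R,D^2]$. Therefore
\[
P_1D+P_2=\tfrac12[P_1,D]+P_2-\tfrac12[R,D^2]=X_\Psi-\tfrac12[R,D^2].
\]
We have $\Pi[R,D^2]\phi=0$. Rotations preserve the Poisson bracket, so $\Pi X_\Psi\phi=X_{\bar\Psi}\phi=\Omega R\phi=im\Omega\phi$.
\end{proof}

Define a bounded operator on $\Ran\Pi$ by
\begin{equation}\label{eq:M}
\mathsf Mu=\Omega u+\sum_j\delta_j\big(\la u,D\sn_j\ra\Pi\cs_j-\la u,\cs_j\ra\Pi D\sn_j\big)+\sum_{j,l}\delta_j\delta_l\la Z\sn_l,\sn_j\ra\la u,\cs_l\ra\Pi\cs_j .
\end{equation}
The first and third terms are self-adjoint. The second one is skew-adjoint, and it is due to the distortion $U_1$.

\begin{prop}\label{prop:limit}
Assume that $\mathsf M$ has an eigenvalue $\mu$ with $\im\mu>0$. Then there is $c^*\in(0,1)$ such that, for $I\le c^*$, $\gamma\le c^*I^2$ and any Haissinski solution, equation \eqref{eq:disp} has a root with $\re\lambda\ge c^*I^2$.
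\end{prop}
\begin{proof}
Consider any sequence of parameters with $I\to0$ and $\gamma/I^2\to0$, and any corresponding steady states. We write
\[
\lambda=-im+I^2\zeta,\quad\re\zeta>0,\qquad\psi=I\psi_{\rm o}+I^2\psi_{\rm e},\quad(\psi_{\rm o},\psi_{\rm e})\in\cV_{\rm o}\times\cV_{\rm e}.
\]
In these coordinates $\cK(\lambda)$ becomes
\[
\cK_I(\zeta)(\psi_{\rm o},\psi_{\rm e})=\Big(\sum_j\delta_j\la g,\cs_j\ra_\infty\sn_j,\ -\sum_j\delta_jI^{-1}\la g,\sn_j\ra_\infty\cs_j\Big).
\]

\emph{Step 1: Bounds.} We have $(\lambda+\cA)(g+IZ\psi_{\rm o})=O(I^2)$ in $L^2(f^\infty)$, and $(\lambda+\cA)^{-1}$ has norm at most $(I^2\re\zeta)^{-1}$. So $\|g\|$ is bounded. For odd $\chi\in\cP$, take $\phi=(im-R)^{-1}\chi$ in \eqref{eq:weak}. Since $R\phi=-Z\chi$, we get
\begin{equation}\label{eq:odd}
I^{-1}\la g,\chi\ra_\infty=\la g,P_1\phi\ra-\la Z\psi_{\rm o},\chi\ra+O(I).
\end{equation}
Hence $\cK_I(\zeta)$ is bounded, locally uniformly in $\re\zeta>0$.

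\emph{Step 2: The limit.} Fix $\zeta,\psi_{\rm o},\psi_{\rm e}$, and let $u$ be a weak limit point of $g$. By \eqref{eq:weak}, $\la u,(im-R)\phi\ra=0$ for all $\phi\in\cP$, so $u\in\Ran\Pi$.

Test \eqref{eq:weak} with the function $\phi_I$ of Lemma~\ref{lem:nf}. The left-hand side is $I^2\la(\zeta+im\Omega)u,\phi\ra+o(I^2)$. The right-hand side is $-im\la\psi,\phi_I\ra_\infty+O(I^3)$. By parity $\la\psi_{\rm o},\phi\ra=0$, so \eqref{eq:U} and \eqref{eq:D} give
\[
\la\psi,\phi_I\ra_\infty=I^2\la\psi_{\rm e},\phi\ra+I^2\la\psi_{\rm o},(D-U_1)\phi\ra+O(I^3)=I^2\la\psi_{\rm e}-D\psi_{\rm o},\phi\ra+O(I^3).
\]
As $\cP\cap\Ran\Pi$ is dense in $\Ran\Pi$, we obtain
\begin{equation}\label{eq:u}
(\zeta+im\Omega)u=-im\,\Pi(\psi_{\rm e}-D\psi_{\rm o}).
\end{equation}
This determines $u$, because $\Omega$ is real. So the whole sequence converges weakly.

In \eqref{eq:odd} we have $P_1=DR-RD$ and $u\in\Ran\Pi$, so $\la u,P_1\phi\ra=\la u,D(R-im)\phi\ra=-\la u,D\chi\ra$. Thus $\cK_I(\zeta)$ converges to
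\[
\cK_0(\zeta)(\psi_{\rm o},\psi_{\rm e})=\Big(\sum_j\delta_j\la u,\cs_j\ra\sn_j,\ \sum_j\delta_j\big(\la u,D\sn_j\ra+\la Z\psi_{\rm o},\sn_j\ra\big)\cs_j\Big),
\]
with $u$ given by \eqref{eq:u}. The convergence is locally uniform, by Vitali's theorem.

\emph{Step 3: Roots.} As $\zeta\to+\infty$ we have $u\to0$, so $\cK_0(\zeta)$ tends to a nilpotent map. Hence $\det(\Id-\cK_0)$ is not identically zero.

Let $\mathsf Mu=\mu u$ with $u\ne0$, and let $\zeta_0=-im\mu$, so that $\re\zeta_0>0$. Define $\psi_{\rm o}$, and then $\psi_{\rm e}$, as the two components in the formula for $\cK_0$. Then $\mathsf Mu=\mu u$ is exactly \eqref{eq:u} at $\zeta_0$. So $(\psi_{\rm o},\psi_{\rm e})$ is a fixed point of $\cK_0(\zeta_0)$, and it is non-zero by \eqref{eq:u}. By Hurwitz's theorem, $\det(\Id-\cK_I)$ eventually has a zero with $\re\zeta\ge\frac12\re\zeta_0$. The sequence was arbitrary, so the proposition follows.
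\end{proof}

\subsection{Choice of the potential}

We now let $m$ be large. The frequency $\kappa$ is used to cancel the main self-adjoint term of \eqref{eq:M}.

\begin{lem}\label{lem:kappa}
There are a sequence of even integers $m\to\infty$, numbers $\kappa=\kappa_m$ and $v_0>0$ such that $m/\kappa\to v_0$ and $\la Z\sn_\kappa,\sn_\kappa\ra=0$.
\end{lem}
\begin{proof}
A Gaussian integral gives $\la\sin\kappa x_t,\sin\kappa x\ra=e^{-\kappa^2}\sinh(\kappa^2\cos t)$. By \eqref{eq:Z} and the symmetry $t\mapsto\pi-t$,
\[
\la Z\sn_\kappa,\sn_\kappa\ra=\kappa^2e^{-\kappa^2}\int_0^{\pi/2}\cosh(\kappa^2\cos t)\sin t\,\cos mt\dd t .
\]
Take $\kappa=m/w$ with $w>0$ fixed, and substitute $t=s/\kappa$. By dominated convergence this tends to
\[
\sigma(w)=\frac12\int_0^\infty se^{-s^2/2}\cos(ws)\dd s .
\]
We have $\sigma(0)=\frac12$, and two integrations by parts give $w^2\sigma(w)\to-\frac12$ as $w\to\infty$. Choose $0<w_1<w_2$ with $\sigma(w_1)>0>\sigma(w_2)$. For large even $m$, the intermediate value theorem gives a zero $\kappa\in[m/w_2,m/w_1]$. We then extract a subsequence along which $m/\kappa$ converges.
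\end{proof}

The next lemma shows that the skew-adjoint term does not degenerate. Let
\[
p_1(x,v)=\frac12\int_0^\pi\sin t\,\cos(x_t)\dd t=\frac12\int_{-1}^1\cos(xs)\cos\big(v\sqrt{1-s^2}\big)\dd s .
\]

\begin{lem}\label{lem:gram}
Along the sequence of Lemma~\ref{lem:kappa}, the Gram matrix of $y_0=\sqrt\kappa\,\Pi\cs_\kappa$ and $y_1=\sqrt\kappa\,\Pi(p_1\cs_\kappa)$ converges to a real positive definite matrix.
\end{lem}
\begin{proof}
Let $p$ be a linear combination of $1$ and $p_1$. It is even, and it is bounded together with all its derivatives. By parity $\Pi(p\cs_\kappa)=\Pi(pe^{i\kappa x})$. The Gaussian is rotation invariant and $x_{t/2}-x_{-t/2}=2v\sin(t/2)$, so
\[
\|\Pi(p\cs_\kappa)\|^2=\frac1{2\pi}\int_{-\pi}^\pi e^{-imt}\int p(z_{t/2})\overline{p(z_{-t/2})}\,e^{2i\kappa v\sin(t/2)}G(x)G(v)\dd z\dd t .
\]
Two integrations by parts in $v$ bound the inner integral by $C(1+\kappa|t|)^{-2}$. Substitute $t=s/\kappa$. Dominated convergence and Fourier inversion give
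\[
\kappa\|\Pi(p\cs_\kappa)\|^2\to\frac1{2\pi}\int_\RR\int e^{is(v-v_0)}|p|^2G(x)G(v)\dd z\dd s=G(v_0)\int|p(x,v_0)|^2G(x)\dd x .
\]
By polarization, the limit matrix is $G(v_0)$ times the Gram matrix of $1$ and $p_1(\cdot,v_0)$ in $L^2(G)$. The function $p_1(\cdot,v_0)$ is the Fourier transform of a non-zero integrable function, so it is not constant.
\end{proof}

\begin{prop}\label{prop:eig}
For suitable $m$, $\kappa$ and $\delta$, the operator $\mathsf M$ has an eigenvalue with positive imaginary part.
\end{prop}
\begin{proof}
We work along the sequence of Lemma~\ref{lem:kappa}. Here $o(1)$ refers to $m\to\infty$, uniformly in $\delta\in(0,1)$, and the constants in $O(\cdot)$ are absolute. We estimate the terms of \eqref{eq:M} in turn.

The numbers $e^{-\kappa^2/2}$ and $\la\sn_1,\sn_\kappa\ra=e^{-(\kappa^2+1)/2}\sinh\kappa$ decay faster than any power of $\kappa$. Hence $U_1=\delta e^{-1/2}\sn_1+o(1)$ and $U_2=O(\delta^2)+o(1)$ in $W^{3,\infty}$. It follows that $\|\Omega\|_{L^\infty}\le O(\delta^2)+o(1)$.

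Next, $\|\Pi\cs_1\|\le m^{-2}\|R^2\cs_1\|$, while $\|D\sn_1\|=O(1)$ and $\|Z\|\le m+1$. So all terms of \eqref{eq:M} with $j=1$ or $l=1$ are $o(1)$. In the last sum, the term $j=l=\kappa$ vanishes by the choice of $\kappa$.

Finally, $D\sn_\kappa=\kappa\cs_\kappa\pa_v\Gamma=\delta e^{-1/2}\kappa p_1\cs_\kappa+o(1)$ uniformly. Altogether, in operator norm,
\begin{equation}\label{eq:MB}
\|\mathsf M-\delta e^{-1/2}B\|\le O(\delta^2)+o(1),\qquad Bu=\la u,y_1\ra y_0-\la u,y_0\ra y_1 .
\end{equation}
The operator $B$ is skew-adjoint of rank two. On the span of $y_0$ and $y_1$, its trace is $2i\im\la y_0,y_1\ra$ and its determinant is the Gram determinant. By Lemma~\ref{lem:gram}, its non-zero eigenvalues tend to $\pm id$ for some $d>0$ independent of $\delta$.

For large $m$, the resolvent of $B$ therefore has norm at most $4/d$ on the circle $|\mu-id|=d/2$, which encloses one simple eigenvalue. Choose $\delta$ small and then $m$ large, so that \eqref{eq:MB} gives $\|\delta^{-1}e^{1/2}\mathsf M-B\|<d/4$. The circle stays in the resolvent set along the segment between these two operators, so the rank of the Riesz projection stays equal to one. Hence $\delta^{-1}e^{1/2}\mathsf M$ has an eigenvalue inside the circle.
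\end{proof}

\subsection{Nonlinear instability}

We pass to the nonlinear equation by a bootstrap in the manner of Guo and Strauss \cite{GS}. All parameters are now fixed, and constants may depend on them.

\begin{prop}\label{prop:nonlin}
If \eqref{eq:disp} has a root with $\re\lambda>0$, then the last assertion of Theorem~\ref{theo:inst} holds.
\end{prop}
\begin{proof}
By \eqref{eq:g}, $\|\cK(\lambda)\|\lesssim1/\re\lambda$, so the real parts of the roots are bounded. We can thus choose a root $\lambda$, with $\beta=\re\lambda>0$, such that no root has real part $\ge2\beta$. Let $g$ be a corresponding bounded eigenfunction, taken real if $\lambda$ is real, and set $g_0=\re g$. The function $h_1(t)=f^\infty\re(e^{\lambda t}g)$ satisfies
\[
c_1e^{\beta t}\le\|h_1(t)\|_{L^1}\le C_1e^{\beta t}
\]
with $c_1>0$. Indeed, when $\lambda$ is not real, $\re g$ and $\im g$ are linearly independent.

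Let $S_t^\infty$ be the flow of the linear equation with force $F_{f^\infty}$. It is a contraction of $L^1$. By \eqref{eq:smoothing}, Duhamel's formula and the semigroup property, $S_t^\infty\pa_v$ has norm $\lesssim1+t^{-1/2}$ on $L^1$. Write $\psi[h]=IK\ast\int h\dd v\in\cV$.

Let $f$ start from $(1+\epsilon g_0)f^\infty$, which is a probability density for small $\epsilon$. Put $h=f-f^\infty$ and $h_2=h-\epsilon h_1$. Then
\begin{equation}\label{eq:h2}
h_2(t)=-\int_0^tS^\infty_{t-s}\big(f^\infty\cT\psi[h_2(s)]\big)\dd s+n(t),\qquad n(t)=\int_0^tS^\infty_{t-s}\pa_v\big(h\,\pa_x\psi[h]\big)(s)\dd s .
\end{equation}
Applying $\psi[\cdot]$ gives a Volterra equation $\psi[h_2]=\mathsf k\ast_t\psi[h_2]+\psi[n]$ in $\cV$. Its kernel $\mathsf k$ is bounded and has Laplace transform $\cK$.

The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that a matrix kernel $k\in L^1(0,\infty)$ has an integrable resolvent if its Laplace transform satisfies $\det(\Id-\hat k)\ne0$ in the closed right half-plane. It applies to $e^{-2\beta t}\mathsf k$. With \eqref{eq:h2} we deduce
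\[
\sup_{s\le t}e^{-2\beta s}\|h_2(s)\|_{L^1}\lesssim\sup_{s\le t}e^{-2\beta s}\|n(s)\|_{L^1}\lesssim\Big(\sup_{s\le t}e^{-\beta s}\|h(s)\|_{L^1}\Big)^2 .
\]
So $\|h_2(t)\|_{L^1}\le C_2\epsilon^2e^{2\beta t}$ as long as $\|h(s)\|_{L^1}\le2C_1\epsilon e^{\beta s}$ on $[0,t]$. By continuity, both bounds hold up to the time at which $\epsilon e^{\beta t}=c_1/(2C_2)$. At that time $\|h\|_{L^1}\ge c_1^2/(4C_2)$, and this number does not depend on $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:inst}}

Fix $m$, $\kappa$ and $\delta$ as in Proposition~\ref{prop:eig}. They do not depend on $I$ or $\gamma$. Proposition~\ref{prop:limit} gives the unstable eigenvalue, and Proposition~\ref{prop:nonlin} gives the nonlinear instability.\qed

\subsection{Proof of Corollary~\ref{cor:thr}}

The lower bound follows from Theorem~\ref{theo:stab} with $A=1$, since $a_-\le a$ and $b\le a\le I$.

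If $\gamma\le(c^*)^3$, Theorem~\ref{theo:inst} applies with $I=\sqrt{\gamma/c^*}$. The unstable steady state is not attracted by any other one, so the equation is not globally stable. After normalizing \eqref{eq:Kstar} in $W^{1,\infty}$, we get $I_c(\gamma)\le C\sqrt\gamma$.

It remains to bound $I_c$ uniformly in $\gamma$. Take $K=-\cos x$, and let $\rho_r$ be the probability density proportional to $Ge^{Ir\cos x}$. It is even, so it solves \eqref{eq:Hai} when
\[
\phi(r):=\int\cos x\,\rho_r(x)\dd x-r=0 .
\]
We have $\phi(-1)>0$ and $\phi(0)=e^{-1/2}>0$. As $I\to\infty$, the density $\rho_{-1/2}$ concentrates on $\{\cos x=-1\}$. Hence $\phi(-\frac12)<0$ once $I$ exceeds an absolute constant. There are then two distinct steady states for every $\gamma$, and so $I_c(\gamma)\le C$.\qed

\begin{thebibliography}{99}

\bibitem{ADLT} L.~Addala, J.~Dolbeault, X.~Li and M.~L. Tayeb. $L^2$-hypocoercivity and large time asymptotics of the linearized Vlasov-Poisson-Fokker-Planck system. \emph{J. Stat. Phys.}, 184, 2021.

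\bibitem{BGM} F.~Bolley, A.~Guillin and F.~Malrieu. Trend to equilibrium and particle approximation for a weakly selfconsistent Vlasov-Fokker-Planck equation. \emph{ESAIM Math. Model. Numer. Anal.}, 44, 2010.

\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.}, 14, 2005.

\bibitem{CH} L.~Cesbron and M.~Herda. On a Vlasov-Fokker-Planck equation for stored electron beams. arXiv:2307.15964, 2023.

\bibitem{CCO} A.~Chao, B.~Chen and K.~Oide. A weak microwave instability with potential well distortion and radial mode coupling. In \emph{Proceedings of the Particle Accelerator Conference}, 1995.

\bibitem{CLRW} F.~Chen, Y.~Lin, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics. \emph{Electron. J. Probab.}, 29, 2024.

\bibitem{Ch} L.~Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. \emph{Trans. Mach. Learn. Res.}, 2022.

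\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367, 2015.

\bibitem{GH} P.~Gervais and M.~Herda. Well-posedness and long-time behavior for self-consistent Vlasov-Fokker-Planck equations with general potentials. arXiv:2408.16468, 2024.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{GLM} A.~Guillin, P.~Le~Bris and P.~Monmarch\'e. Convergence rates for the Vlasov-Fokker-Planck equation and uniform in time propagation of chaos in non convex cases. \emph{Electron. J. Probab.}, 27, 2022.

\bibitem{GS} Y.~Guo and W.~A. Strauss. Instability of periodic BGK equilibria. \emph{Comm. Pure Appl. Math.}, 48, 1995.

\bibitem{Ha} J.~Ha\"issinski. Exact longitudinal equilibrium distribution of stored electrons in the presence of self-fields. \emph{Nuovo Cimento B}, 18, 1973.

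\bibitem{HKMP} X.~Huang, E.~Kopfer, P.~Monmarch\'e and P.~Ren. Uniform hypercontractivity and log-Sobolev inequality and applications for non-equilibrium kinetic system. arXiv:2507.02518, 2025.

\bibitem{LL} B.~Li and J.~Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083, 2026.

\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933, 2026.

\bibitem{Mo} P.~Monmarch\'e. A note on a Vlasov-Fokker-Planck equation with non-symmetric interaction. arXiv:2311.05747, 2023.

\bibitem{NWS} A.~Nitanda, D.~Wu and T.~Suzuki. Convex analysis of the mean field Langevin dynamics. In \emph{Proceedings of AISTATS}, 2022.

\bibitem{Oi} K.~Oide. A mechanism of longitudinal single-bunch instability in storage rings. \emph{Particle Accelerators}, 51:43--52, 1995.

\bibitem{Ta} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6, 1996.

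\end{thebibliography}

\end{document}
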